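\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\sSp}{sSp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\hgt}{ht}
\def\urig{\textup{urig}}
\def\O{\mathcal{O}}
\def\P{\mathbb{P}}
\def\D{\mathbb{D}}
\def\sE{\mathcal{E}}
\def\sF{\mathcal{F}}
\def\sG{\mathcal{G}}
\def\sI{\mathcal{I}}
\def\sJ{\mathcal{J}}
\def\sM{\mathcal{M}}
\def\sN{\mathcal{N}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fP{\mathfrak{P}}
\def\fU{\mathfrak{U}}
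\def\fV{\mathfrak{V}}
\def\fW{\mathfrak{W}}
\def\fX{\mathfrak{X}}
\def\fY{\mathfrak{Y}}
\def\fZ{\mathfrak{Z}}

\begin{document}

\title{\textsc{Kiehl's theorems for uniformly rigid spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kappen's conjecture that Kiehl's theorem on coherent modules fails in uniformly rigid geometry, and we determine the semi-affinoid spaces on which it holds: they are those whose irreducible components of dimension at least two are all affinoid. Using the same construction, we show that Kiehl's finiteness theorem and Raynaud's theorem on the existence of formal models fail for uniformly rigid spaces as well.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $k$; the characteristics are arbitrary. An $R$-algebra is of formally finite (ff) type if it is a quotient of a ring
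\[
R[[S_1,\ldots,S_m]]\langle T_1,\ldots,T_n\rangle\;.
\]
It is then noetherian and adic, its Jacobson radical being an ideal of definition. It is of topologically finite (tf) type if $\pi$ generates an ideal of definition. A $K$-algebra $A$ is semi-affinoid if $A=\ul{A}\otimes_RK$ for a flat $R$-algebra $\ul{A}$ of ff type, which is called a model of $A$. The basic examples are the rings of bounded functions on products of open and closed polydiscs. These rings were studied by Lipshitz and Robinson \cite{LR}, and Kappen \cite{Ka1} based a global theory on them. He attached a locally G-ringed space $\sSp A$ to $A$, he defined uniformly rigid $K$-spaces by glueing these semi-affinoid spaces, and he constructed a generic fiber functor $\fX\mapsto\fX^\urig$ on formal $R$-schemes of locally ff type. In this theory the open unit disc $\D=(\Spf R[[S]])^\urig$ is quasi-compact, and its global functions are the bounded ones.

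\begin{defi}
An $\O_X$-module on $X=\sSp A$ is \emph{associated} if it is isomorphic to $M\otimes_A\O_X$ for a finite $A$-module $M$. A module on a uniformly rigid space is \emph{coherent} if it is associated on each member of some admissible semi-affinoid covering.
\end{defi}

The theory of coherent modules on rigid spaces rests on the following result.

\begin{thm}[Kiehl \cite{Ki1}]\label{kiehlthm}
Every coherent module on an affinoid rigid space is associated. In particular, it is generated by its global sections, and its higher cohomology vanishes.
\end{thm}

For semi-affinoid spaces, Kappen proved the analog of Tate's acyclicity theorem, and he showed that coherent submodules of associated modules are associated. He conjectured that the full analog of Theorem \ref{kiehlthm} is false (\cite{Ka1} Conjecture 3.7), and he pointed out that the question is one of glueing integral models on admissible blowups. The conjecture is recorded by Kedlaya and Liu in \cite{KL} Section 1.2. The glueing result proved there concerns Gel'fand spectra, whose coverings are different from the uniformly rigid ones.

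The following example proves the conjecture.

\begin{example}\label{triangle}
Let $\ell_1=x$, $\ell_2=y$, $\ell_3=1-x-y$, and let $\fX$ be the completion of the affine plane over $R$ along the triangle $\pi=\ell_1\ell_2\ell_3=0$. The affine open parts $\fU_i=\{\ell_i\neq0\}$ cover $\fX$, and their triple intersection is empty. We glue trivial line bundles on the $\fU_i^\urig$ by the constants $1$, $1$ and $\pi$. A global section of the resulting line bundle is a triple $(\sigma_1,\sigma_2,\sigma_3)$ such that
\[
\sigma_1=\sigma_2\;,\qquad\sigma_2=\sigma_3\;,\qquad\sigma_3=\pi\sigma_1
\]
on the respective overlaps. The $\fU_i$ and the $\fU_i\cap\fU_j$ are nonempty and connected, and their rings of functions modulo $\pi$ are regular, hence domains. The restriction maps between these domains are flat and therefore injective, so restriction preserves the $\pi$-adic order $v$. Thus $v(\sigma_1)=v(\sigma_2)=v(\sigma_3)=v(\sigma_1)+1$, which forces all $\sigma_i$ to vanish. We have found a line bundle on the smooth semi-affinoid surface $\fX^\urig$ which is not associated.
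\end{example}

This example uses a loop in the special fiber. It says nothing about open polydiscs or other formal fibers, whose models have a single point. Our main result decides the question for every semi-affinoid space. The irreducible components of $\sSp A$ are by definition the spaces $\sSp A/\fq$, where $\fq$ is a minimal prime of $A$.

\medskip
\textbf{Theorem \ref{mainthm}:}
\textit{For a semi-affinoid $K$-space $X$, the following are equivalent:
\begin{enumerate}
\item Every coherent $\O_X$-module is associated.
\item $H^q(X,\sF)=0$ for every coherent $\O_X$-module $\sF$ and all $q\geq1$.
\item The fibers of every vector bundle of rank two on $X$ are spanned by global sections.
\item Every irreducible component of $X$ of dimension at least two is affinoid.
\end{enumerate}}
\medskip

Thus Kiehl's theorem holds for all semi-affinoid curves. On the other hand, every integral non-affinoid semi-affinoid space of higher dimension, for instance the open bidisc $\D^2$, carries a vector bundle of rank two without nonzero global sections (Theorem \ref{nosections}).

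Two further foundational results of rigid geometry are Kiehl's finiteness theorem for proper morphisms \cite{Ki2} and Raynaud's theorem that quasi-compact and quasi-separated rigid spaces have formal models (\cite{BL} Theorem 4.1). Parts of both were carried over in \cite{Ka2}: proper direct images of modules \emph{which have a formal model} are coherent, and morphisms to the generic fiber of a separated formal scheme extend to models after a proper modification. We show that the remaining parts are false.

\medskip
\textbf{Theorems \ref{finitenessthm} and \ref{raynaudthm}:}
\textit{There is a vector bundle on $\P^1\times\D$ whose first cohomology is not a finite $\O(\D)$-module. There is a smooth, quasi-compact and separated uniformly rigid $K$-space, namely a $\P^2$-bundle over $\D^2$, which is not the generic fiber of any formal $R$-scheme of locally ff type.}
\medskip

We briefly describe the proof of Theorem \ref{mainthm}. If $\ul{A}$ is not of tf type, some minimal prime over $\pi$ is not open. Such a prime is not a point of $\Spf\ul{A}$. It is a generic point of the special fiber of the $R$-envelope in the sense of \cite{Ka2} Section 5, and it gives rise to valuations on the boundary of $X$, such as the Gauss valuation of an open polydisc. A non-open prime can acquire a transcendental residue field extension upon passage to an open formal subscheme. We construct a function $a$ on the overlap of two charts whose residue at a boundary point is transcendental over the residue fields coming from either chart. Then we glue by a matrix which, at that point, strictly expands every vector whose slope does not reduce to the residue of $a$. No nonzero section is compatible with such a glueing. If condition (iv) holds, the non-open primes over $\pi$ specialize to only finitely many points, and we show that L\"utkebohmert's proof \cite{Lu} of Kiehl's theorem by glueing lattices can then be carried out.

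\tableofcontents

\section{Formal geometry}

\subsection{Dimensions}

\begin{lem}\label{dimlem}
Let $\ul{A}$ be an $R$-flat domain of ff type, and let $d=\dim\ul{A}\otimes_RK$. Then every maximal ideal $\fm$ of $\ul{A}$ has height $d+1$. If $\fp\subseteq\fm$ is a minimal prime over $\pi$, then $\dim(\ul{A}/\fp)_\fm=d$.
\end{lem}
\begin{proof}
The ring $\ul{A}$ is a quotient of the $(\pi,S)$-adic completion of a polynomial ring $R[S,T]$, where $S$ and $T$ are finite systems of variables. This completion is regular, and its maximal ideals all have the same height. Hence the local domains $\ul{A}_\fm$ are catenary, of a common dimension $e+1$, and $\dim(\ul{A}/\fp)_\fm=e$ by the principal ideal theorem. Every maximal ideal contains $\pi$, so $d\leq e$. If $\pi,x_1,\ldots,x_e$ is a system of parameters of $\ul{A}_\fm$, then a prime of coheight one containing the $x_i$ has height $e$ and does not contain $\pi$. Hence $d=e$.
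\end{proof}

We will also use Abhyankar's inequality (\cite{Ab} Theorem 1) in the following form. Let $D$ be a noetherian local domain with residue field $\kappa$, and let $\kappa'$ be the residue field of a nontrivial valuation of $\Frac D$ whose ring dominates $D$. Then
\begin{equation}\label{abhyankar}
1+\operatorname{trdeg}(\kappa'/\kappa)\,\leq\,\dim D\;.
\end{equation}

\subsection{Glueing lattices}

Let $\fX$ be a flat formal $R$-scheme of ff type; in particular, its underlying space is noetherian. We say that $\fX$ is \emph{almost of tf type} if it is of tf type outside a finite set of closed points.

\begin{lem}\label{extlem}
Let $\fX$ be almost of tf type, let $\fU\subseteq\fX$ be open, let $\sM$ be a coherent $\O_\fX$-module, and let $\sN\subseteq\sM|_\fU$ be a coherent submodule containing $\pi^m\sM|_\fU$. Then $\sN$ extends to a coherent submodule of $\sM$ containing $\pi^m\sM$.
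\end{lem}
\begin{proof}
Let $\sN'\subseteq\sM$ be the sheaf of sections whose restriction to $\fU$ lies in $\sN$. It extends $\sN$ and contains $\pi^m\sM$, and we must show that it is coherent. Let $\Sigma$ be a finite set of closed points outside of which $\fX$ is of tf type. The open sets $\fU$ and $\fX\setminus(\Sigma\cap\fU)$ cover $\fX$, and $\sN'$ is coherent on the first. Replacing $\fX$ by the second, we may assume that $\fU$ is of tf type. There is then an ideal of definition $\sJ$ of $\fX$ with $\sJ|_\fU\subseteq\pi^m\O_\fU$. It follows that $\sJ\sM\subseteq\sN'$ and that $\sN'/\sJ\sM$ is the kernel of
\[
\sM/\sJ\sM\longrightarrow j_*(\sM|_\fU/\sN)\;,
\]
where $j$ is the inclusion of $\fU$. This is a map from a coherent to a quasi-coherent module on the noetherian scheme defined by $\sJ$. Its kernel is coherent, and hence so is $\sN'$.
\end{proof}

A \emph{lattice} in an $\O_\fX\otimes_RK$-module $\sG$ is a coherent $\O_\fX$-submodule $\sM$ with $\sM\otimes_RK=\sG$. For formal schemes of tf type, the next statement and its proof are due to L\"utkebohmert, cf.\ \cite{Lu} Section 2.

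\begin{prop}\label{latticeprop}
If $\fX$ is almost of tf type, then an $\O_\fX\otimes_RK$-module which has a lattice locally on $\fX$ has a lattice on $\fX$.
\end{prop}
\begin{proof}
By quasi-compactness and induction, we may assume that $\fX=\fU\cup\fV$, with lattices $\sN$ on $\fU$ and $\sM$ on $\fV$. Since $\fU\cap\fV$ is quasi-compact, we can multiply $\sM$ by a power of $\pi$ so that $\pi^m\sM\subseteq\sN\subseteq\sM$ on $\fU\cap\fV$ for some $m$. By Lemma \ref{extlem}, the restriction of $\sN$ to $\fU\cap\fV$ extends to a lattice on $\fV$, which we glue to $\sN$.
\end{proof}

\subsection{A transcendental series}

The following is a version of Eisenstein's classical theorem. We recall the argument because we need it in all characteristics.

\begin{lem}\label{eisenstein}
Let $P$ be a normal domain with fraction field $\kappa$, and let $y=\sum y_nt^n\in\kappa[[t]]$ be algebraic over $\Frac(P[[t]])$. There is a nonzero $c\in P$ such that $c^{n+1}y_n\in P$ for all $n$.
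\end{lem}
\begin{proof}
For a suitable power $q$ of the characteristic exponent, $y^q$ is separable over $\Frac(P[[t]])$. As $P$ is normal, the assertion for $y^q$ implies the one for $y$. We may thus assume that $F(y)=0$ for some $F\in P[[t]][Y]$ such that $F'(y)$ has finite $t$-adic order $m$. Write $y=u+t^{m+1}z$ with $u\in\kappa[t]$ and $z\in t\kappa[[t]]$. Then $F'(u)$ has order $m$, so that
\[
t^{-2m-1}F(u+t^{m+1}Y)\,=\,G_0+G_1Y+tY^2G_2(Y)
\]
with $G_1\in\kappa[[t]]^\times$ and $G_2\in\kappa[[t]][Y]$. Since $z$ is a root, $G_0\in t\kappa[[t]]$. After clearing the denominators of the finitely many coefficients of $u$, we obtain an equation $cz=tQ(t,z)$ with $0\neq c\in P$ and $Q\in P[[t]][Y]$. In the variable $t'=t/c$ it reads $z=t'Q(ct',z)$, and induction on the coefficients gives $z\in P[[t']]$. The assertion follows after multiplying $c$ by a common denominator of the coefficients of $u$.
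\end{proof}

For the rest of the paper, we put
\begin{equation}\label{defa}
\Theta\,=\,R\langle T,T^{-1}\rangle[[S]]\;,\qquad a\,=\,\sum_{n\geq1}S^n\,(T^{n!}+T^{-n!})\,\in\,\Theta\;.
\end{equation}
Given a finite, possibly empty system of variables $H$, we consider the field $\Lambda_0=k(T,H)((S))$ and its subrings
\begin{equation}\label{defO}
O_1\,=\,k[T,H][[S]]\;,\qquad O_2\,=\,k[T^{-1},T^{-1}H][[TS]]\;.
\end{equation}

\begin{cor}\label{transcor}
The image $\bar a\in\Lambda_0$ of $a$ is transcendental over $\Frac O_1$ and over $\Frac O_2$.
\end{cor}
\begin{proof}
In the expansion of $\bar a$ in powers of $S$, the $n$-th coefficient has a pole of order $n!$ along $T=0$. In the expansion in powers of $TS$, it has a pole of order $n!-n$ along $T^{-1}=0$. In either case, algebraicity would give a bound linear in $n$, by Lemma \ref{eisenstein}.
\end{proof}

\section{Uniformly rigid geometry}

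\subsection{Coverings and coherent modules}\label{factssec}

We list the results of \cite{Ka1} that we use. Let $X=\sSp A$; its points are the maximal ideals of $A$. An \emph{elementary covering} of $X$ is the covering induced by a finite affine open covering of an admissible blowup of $\Spf\ul{A}$, for some model $\ul{A}$. Here a formal blowup is admissible if its defining ideal contains a power of $\pi$.
\begin{itemize}
\item[(U1)] The algebra $A$ is affinoid if and only if one, or equivalently each, of its models is of tf type (Corollary 2.15).
\item[(U2)] Elementary coverings are admissible. Every admissible covering of $X$ has a refinement which arises from the trivial covering by replacing, finitely many times, a member by an elementary covering of that member (2.31--2.36).
\item[(U3)] If $\sSp B$ is a member of an elementary covering of $X$, then $A\rightarrow B$ is flat, and it induces an injection on points and isomorphisms of completed local rings at points (Section 2.3).
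\item[(U4)] For a finite $A$-module $M$, the sheaf $M\otimes_A\O_X$ has global sections $M$ and no higher cohomology (Theorem 2.41, Corollary 2.43).
\item[(U5)] Coherent ideals of $\O_X$ are associated. If $\fX$ is of locally ff type, every closed subspace of $\fX^\urig$ is the generic fiber of a unique flat closed formal subscheme of $\fX$, its schematic closure (Section 3).
\item[(U6)] If $\fX$ is flat, the specialization map $\operatorname{sp}\colon\fX^\urig\rightarrow\fX$ is surjective onto the closed points (Remark 2.5).
\end{itemize}
Moreover, uniformly rigid spaces can be glued and have fibered products, and the functor sending a uniformly rigid space to its underlying rigid space is faithful. Quasi-compact separated rigid spaces, such as $\P^r$, are regarded as uniformly rigid spaces by means of their models of tf type; this is functorial and compatible with products. A \emph{vector bundle} is a module which is free of finite rank on the members of an admissible covering.

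\subsection{Modules which have a formal model}

A coherent module $\sM$ on a formal $R$-scheme of locally ff type has a generic fiber $\sM^\urig$, which over an affine open part $\fU$ is associated to $\sM(\fU)\otimes_RK$. We need the following two results.

\begin{thm}[Kappen \cite{Ka2} Corollaries 4.7 and 4.12]\label{kappenthm}
Let $\fX$, $\fY$ and $\fZ$ denote formal $R$-schemes of locally ff type.
\begin{enumerate}
\item If $\psi\colon\fY\rightarrow\fX$ is proper and $\sM$ is coherent on $\fY$, then $(\psi_*\sM)^\urig\cong\psi^\urig_*(\sM^\urig)$.
\item If $\fZ$ is separated, then for every morphism $\fX^\urig\rightarrow\fZ^\urig$ there is a proper morphism $\fY\rightarrow\fX$, inducing an isomorphism of generic fibers, such that the given morphism extends to $\fY\rightarrow\fZ$.
\end{enumerate}
\end{thm}

\begin{prop}\label{modelprop}
Let $\fZ$ be a flat formal $R$-scheme of locally ff type such that $X=\fZ^\urig$ is semi-affinoid. For every coherent $\O_\fZ$-module $\sM$, the module $\sM^\urig$ is associated.
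\end{prop}
\begin{proof}
We first check that $\fZ$ is separated. By (U6), the schematic closure of the diagonal of $X$ in $\fZ\times\fZ$ has the same closed points as the image of the diagonal of $\fZ$. The first set is closed, the second is locally closed, and the ambient space is Jacobson. Hence the two sets coincide, and the diagonal of $\fZ$ is closed.

Let $\fX$ be an affine model of $X$. By Theorem \ref{kappenthm} (ii), there are morphisms $\psi\colon\fY\rightarrow\fX$ and $\chi\colon\fY\rightarrow\fZ$ inducing the identity of $X$, with $\psi$ proper. By part (i), $\sM^\urig$ is the generic fiber of the coherent module $\psi_*\chi^*\sM$ on the affine formal scheme $\fX$.
\end{proof}

\subsection{Unions of affinoid spaces and curves}

We say that a semi-affinoid space \emph{satisfies $(*)$} if each of its irreducible components is affinoid or has dimension at most one.

\begin{lem}\label{starlem}
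Let $X=\sSp A$ satisfy $(*)$, and let $\ul{A}$ be a model of $A$.
\begin{enumerate}
\item The formal scheme $\Spf\ul{A}$ is almost of tf type.
\item If $\Spf\ul{B}$ is an affine open part of an admissible blowup of $\Spf\ul{A}$, then its generic fiber $\sSp B$ satisfies $(*)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\fa$ be an ideal of definition of $\ul{A}$.

(i) Let $\fp$ be a minimal prime over $\pi$ with $\fa\not\subseteq\fp$, and let $\fq\subseteq\fp$ be a minimal prime of $\ul{A}$. The flat $R$-algebra $\ul{A}/\fq$ is not of tf type. By (U1) and $(*)$, its generic fiber has dimension at most one, so $\dim\ul{A}/\fp\leq1$ by Lemma \ref{dimlem}. Hence $V(\fp+\fa)$ is a finite set of closed points. Let $\fc$ be the product of all such $\fp$. A power of $\fa\fc$ lies in $\pi\ul{A}$, and $\fc$ generates the unit ideal on the complement of the finite set $V(\fc+\fa)$ in $\Spf\ul{A}$. On this complement, $\pi$ thus generates an ideal of definition.

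(ii) Let $\fq'$ be a minimal prime of $B$, and let $\fq$ be a minimal prime of $A$ with $\fq B\subseteq\fq'$. If $\dim A/\fq\leq1$, then $\dim B/\fq B\leq1$ by (U3). If $A/\fq$ is affinoid, then by (U1) a power of $\fa$ lies in $\pi\ul{A}+(\fq\cap\ul{A})$. Since $\fa\ul{B}$ is an ideal of definition of $\ul{B}$, the model $\ul{B}/(\fq'\cap\ul{B})$ of $B/\fq'$ is then of tf type.
\end{proof}

\begin{prop}\label{positiveprop}
If $X$ satisfies $(*)$, every coherent $\O_X$-module $\sF$ is associated.
\end{prop}
\begin{proof}
The module $\sF$ is associated on the members of an iterated elementary covering as in (U2). By Lemma \ref{starlem} (ii), all spaces occurring in the iteration satisfy $(*)$. By induction, we may therefore assume that there are an admissible blowup $\fX'$ of an affine model of $X$ and a finite affine open covering $(\fU_i)$ of $\fX'$ such that $\sF$ is associated on each $\fU_i^\urig$. By Lemma \ref{starlem}, the $\fU_i$ are almost of tf type, and hence so is $\fX'$.

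A finite set of generators of $\sF(\fU_i^\urig)$ generates a lattice in $\operatorname{sp}_*\sF$ over $\fU_i$. Proposition \ref{latticeprop} provides a lattice $\sM$ over $\fX'$. The natural map $\sM^\urig\rightarrow\sF$ is an isomorphism, since over $\fU_i^\urig$ both sides are associated to $\sM(\fU_i)\otimes_RK=\sF(\fU_i^\urig)$. Now Proposition \ref{modelprop} applies.
\end{proof}

\section{Boundary points}\label{boundarysec}

Let $\ul{A}$ be an $R$-flat domain of ff type with ideal of definition $\fa$, and let $f\in\fa$ and $g\in\ul{A}$ be nonzero. We write $\ul{A}_1$, $\ul{A}_2$ and $\ul{A}_{12}$ for the $\fa$-adic completions of the subrings
\[
\ul{A}[\pi/f,\,g/f]\;,\qquad\ul{A}[\pi/g,\,f/g]\;,\qquad\ul{A}[\pi/f,\,g/f,\,f/g]
\]
of $\Frac\ul{A}$. They are the rings of two of the three standard charts of the admissible blowup in $(\pi,f,g)$ and of the overlap of these two charts. Omitting the underline means inverting $\pi$. There is a continuous homomorphism $\Theta\rightarrow\ul{A}_{12}$ with $S\mapsto f$ and $T\mapsto g/f$, and the image of the series (\ref{defa}) is again denoted by $a$.

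\begin{prop}\label{boundaryprop}
Assume that $\ul{A}$ is not of tf type and that $d=\dim A\geq2$. Then one can choose $f$ and $g$, a field $L$ with a Krull valuation $|\cdot|$, and a homomorphism $\iota\colon A_{12}\rightarrow L$ such that:
\begin{enumerate}
\item The restriction of $\iota$ to $A$ is injective, $|\iota(\pi)|<1$, and $|\iota(f)|=|\iota(a)|=1$.
\item For $i=1,2$, the residue class of $\iota(a)$ does not lie in the residue field of the valued subfield $L_i=\Frac\iota(A_i)$.
\end{enumerate}
\end{prop}
\begin{proof}
\textit{Step 1: Choice of $f$ and $g$.} Since $\ul{A}$ is not of tf type, there are a minimal prime $\fp$ over $\pi$ and an element $f\in\fa\setminus\fp$. Let $\fm\supseteq\fp$ be a maximal ideal. By Lemma \ref{dimlem}, the local domain $B=(\ul{A}/\fp)_\fm$ has dimension $d$. We choose $g,h_3,\ldots,h_d\in\fm$ such that $f,g,h_3,\ldots,h_d$ is a system of parameters of $B$.

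\textit{Step 2: A homomorphism in characteristic $\operatorname{char}k$.} Let $C$ be a $d$-dimensional quotient of the completion of $B$ by a minimal prime. Then $B\rightarrow C$ is injective, by flatness of completion. The residue field of $C$ is finite over $k$, so $C$ is finite over its subring $C_0=k[[f,g,h_3,\ldots,h_d]]$, which is a power series ring. With $H=(H_3,\ldots,H_d)$, we embed $C_0$ into $\Lambda_0=k(T,H)((S))$ by
\[
f\mapsto S\;,\qquad g\mapsto TS\;,\qquad h_j\mapsto H_jS\;.
\]
The image lies in both of the rings $O_1$, $O_2$ of (\ref{defO}). We extend this embedding to an embedding of $C$ into a finite extension $\Lambda$ of $\Lambda_0$. The field $\Lambda$ is complete and discretely valued, and its valuation ring $\Lambda^\circ$ dominates $C$ because $C$ is finite over $C_0$.

The resulting map $\ul{A}\rightarrow\Lambda^\circ$ is continuous, and its kernel is $\fp$. Its extension to $\ul{A}_\fp$ sends $\pi/f$ to $0$ and $g/f$ to the unit $T$. Hence it induces a continuous homomorphism
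\[
\rho\colon\ul{A}_{12}\longrightarrow\Lambda^\circ\;,\qquad\rho(a)=\bar a\;.
\]
Let $\fP$ be the kernel of $\rho$. For $i=1,2$, let $\fP_i$ be the preimage of $\fP$ in $\ul{A}_i$, and let $D_i=\ul{A}_i/\fP_i\subseteq\Lambda^\circ$.

\textit{Step 3: The element $\bar a$ is transcendental over $\Frac D_i$.} The subring $O_1C\subseteq\Lambda^\circ$ is finite over $O_1$ and, hence, $S$-adically complete. It contains the image of $\ul{A}[\pi/f,g/f]$. A power of $\fa$ maps into $(f,g,h_3,\ldots,h_d)C\subseteq SO_1C$, so we obtain a continuous homomorphism $\ul{A}_1\rightarrow O_1C$. Since the inclusion $O_1C\subseteq\Lambda^\circ$ is continuous, this homomorphism agrees with $\rho$. Thus $D_1\subseteq O_1C$. In the same way $D_2\subseteq O_2C$, using the $TS$-adic topology. As $O_iC$ is finite over $O_i$, the claim follows from Corollary \ref{transcor}.

\textit{Step 4: The primes $\fP_i$ have height at most one.} Let $\fc\subseteq D_i$ be the center of the valuation of $\Lambda$. It contains the image of $\fa$, so $D_i/\fc$ is a domain of finite type over $k$; let $e$ be its dimension. The field $\Frac D_i$ contains $S$, $T$ and the $H_j$. Hence the valuation is nontrivial on it, and its residue field has transcendence degree at least $d-1$ over $k$. By (\ref{abhyankar}), $\hgt\fc\geq d-e$, so that $\dim D_i\geq d$. On the other hand, $\dim\ul{A}_i\leq\dim\ul{A}=d+1$, because neither blowing up nor completing increases the dimension. Therefore $\hgt\fP_i\leq1$.

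\textit{Step 5: The valuation.} Let $\fq\subseteq\fP$ be a minimal prime of $\ul{A}_{12}$, and let $L=\Frac(\ul{A}_{12}/\fq)$. Since $\ul{A}_{12}$ is flat over the domain $\ul{A}[\pi/f,g/f,f/g]$, the map $\ul{A}\rightarrow L$ is injective. In particular, we obtain a homomorphism $\iota\colon A_{12}\rightarrow L$. We choose a valuation ring of $L$ dominating $(\ul{A}_{12}/\fq)_\fP$. Then (i) holds, because $\pi\in\fP$ and $f,a\notin\fP$.

The induced valuation on $L_i$ is nontrivial, and its ring dominates the localization of $\iota(\ul{A}_i)$ at $\iota(\fP_i)$. This local domain has residue field $\Frac D_i$, and by Step 4 it has dimension at most one. By (\ref{abhyankar}), the residue field of $L_i$ is algebraic over $\Frac D_i$. The residue class of $\iota(a)$ is the element $\bar a$ of $\ul{A}_{12}/\fP$, so (ii) follows from Step 3.
\end{proof}

\section{Vector bundles without sections}

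\subsection{The transition matrix}

For an element $\alpha$ of a commutative ring, we put
\[
N(\alpha)\,=\,\begin{pmatrix}-\alpha&1\\-\alpha^2&\alpha\end{pmatrix},\qquad\text{so that}\qquad N(\alpha)\binom{x}{y}\,=\,(y-\alpha x)\binom{1}{\alpha}\;.
\]
Since $N(\alpha)^2=0$, the matrix
\[
\gamma\,=\,1+\pi^{-1}S^2N(a)
\]
is invertible over $\Theta\otimes_RK$. The next two lemmas describe its behavior at the boundary and on the locus $|S|\leq|\pi|$.

\begin{lem}\label{expandlem}
Let $L$ be a valued field with subfields $L_1$ and $L_2$. Let $c,\alpha\in L$ satisfy $|c|>1$ and $|\alpha|=1$, and assume that the residue class of $\alpha$ lies in the residue field of neither $L_1$ nor $L_2$. If $\sigma_i\in L_i^2$ are vectors with $\sigma_1=(1+cN(\alpha))\sigma_2$, then $\sigma_1=\sigma_2=0$.
\end{lem}
\begin{proof}
Write $\sigma_i=(x_i,y_i)$, and let $\|\cdot\|$ be the maximum norm. We have $|y_i-\alpha x_i|=\|\sigma_i\|$, for otherwise $y_i/x_i$ would be a unit with the same residue class as $\alpha$. The given equation says that
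\[
\sigma_1-\sigma_2\,=\,c\,e\binom{1}{\alpha}\;,\qquad e=y_2-\alpha x_2\;,
\]
and it implies $y_1-\alpha x_1=e$. Thus $\|\sigma_1\|=\|\sigma_2\|=|e|$, while $\|\sigma_1-\sigma_2\|=|c||e|$. The ultrametric inequality forces $e=0$.
\end{proof}

The second lemma is the usual non-archimedean form of Cartan's lemma on matrices.

\begin{lem}\label{cartanlem}
The image of $\gamma$ under $\Theta\otimes_RK\rightarrow K\langle s,T,T^{-1}\rangle$, $S\mapsto\pi s$, is a product $\gamma_+\gamma_-$ with $\gamma_+\in\operatorname{GL}_2(R\langle s,T\rangle)$ and $\gamma_-\in\operatorname{GL}_2(R\langle s,T^{-1}\rangle)$.
\end{lem}
\begin{proof}
The image is $1+\pi s^2N(a)$, so it is integral and congruent to $1$ modulo $\pi$. Every matrix $M$ over $R\langle s,T,T^{-1}\rangle$ is a sum $M_++M_-$ of matrices over the two subrings, and for $j\geq1$ we have
\[
(1+\pi^jM_+)^{-1}(1+\pi^jM)(1+\pi^jM_-)^{-1}\,\equiv\,1\pmod{\pi^{j+1}}\;.
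\]
Iterating this step, we obtain $\gamma_+$ and $\gamma_-$ as $\pi$-adically convergent products.
\end{proof}

\subsection{Construction of the bundle}

Let $\fW=\Spf R[[S]]\langle Z\rangle$, and let $W$ be its generic fiber. The admissible blowup of $\fW$ in $(\pi,S,Z)$ has affine charts $\fW_0$, $\fW_1$, $\fW_2$ on which this ideal is generated by $\pi$, $S$, $Z$ respectively. Multiple indices will denote intersections. In terms of $s=S/\pi$ and $z=Z/\pi$, we have
\[
\fW_0=\Spf R\langle s,z\rangle\;,\qquad\fW_{01}=\Spf R\langle s^{\pm1},z\rangle\;,\qquad\fW_{02}=\Spf R\langle s,z^{\pm1}\rangle\;.
\]
Put $T=Z/S=z/s$. This is a unit on $\fW_{12}$ and a function on $\fW_{01}$, while $T^{-1}$ is a function on $\fW_{02}$. Hence
\[
\gamma_{12}=\gamma\;,\qquad\gamma_{10}=\gamma_+\;,\qquad\gamma_{02}=\gamma_-
\]
are invertible matrices on the generic fibers of $\fW_{12}$, $\fW_{01}$ and $\fW_{02}$. By Lemma \ref{cartanlem}, they satisfy $\gamma_{10}\gamma_{02}=\gamma_{12}$ on the triple overlap. They thus define a vector bundle $\sE$ of rank two on $W$, whose sections are the triples $(\sigma_0,\sigma_1,\sigma_2)$ with $\sigma_i=\gamma_{ij}\sigma_j$.

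\begin{thm}\label{nosections}
Let $X$ be a semi-affinoid $K$-space, and let $Y$ be an irreducible component of $X$ which has dimension at least two and is not affinoid. There is a morphism $\varphi\colon X\rightarrow W$ such that the restriction of $\varphi^*\sE$ to $Y$ has no nonzero global section.
\end{thm}
\begin{proof}
Let $\Spf\ul{B}$ be an affine model of $X$, with ideal of definition $\fb$. Write $Y=\sSp A$, and let $\ul{A}$ and $\fa$ be the images of $\ul{B}$ and $\fb$ in $A$. Proposition \ref{boundaryprop} applies to $\ul{A}$; let $f$, $g$ and $\iota$ be as provided there. Lifts of $f$ to $\fb$ and of $g$ to $\ul{B}$ define a morphism $\varphi\colon X\rightarrow W$ whose restriction to $Y$ is given by $S\mapsto f$, $Z\mapsto g$.

The blowup of $\Spf\ul{A}$ in $(\pi,f,g)$ maps to the blowup of $\fW$ in $(\pi,S,Z)$, compatibly with the charts. A global section $\sigma$ of $\varphi^*\sE|_Y$ therefore has components $\sigma_i\in A_i^2$, $i=1,2$, such that
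\[
\sigma_1\,=\,(1+\pi^{-1}f^2N(a))\,\sigma_2\qquad\text{in }A_{12}^2\;.
\]
We apply $\iota$. By Proposition \ref{boundaryprop} and Lemma \ref{expandlem}, $\iota(\sigma_1)=0$.

The local coordinates of $\sigma$ generate a coherent ideal of $\O_Y$, which by (U5) is associated to an ideal $J\subseteq A$. Then $JA_1$ is generated by the entries of $\sigma_1$, so $\iota(J)=0$. As $\iota$ is injective on $A$, we conclude that $J=0$ and that $\sigma=0$.
\end{proof}

\section{The theorems of Kiehl and Raynaud}

\subsection{Theorems A and B}

\begin{thm}\label{mainthm}
For a semi-affinoid $K$-space $X$, the following are equivalent:
\begin{enumerate}
\item Every coherent $\O_X$-module is associated.
\item $H^q(X,\sF)=0$ for every coherent $\O_X$-module $\sF$ and all $q\geq1$.
\item The fibers of every vector bundle of rank two on $X$ are spanned by global sections.
\item Every irreducible component of $X$ of dimension at least two is affinoid.
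\end{enumerate}
\end{thm}
\begin{proof}
Condition (iv) implies (i) by Proposition \ref{positiveprop}, and (i) implies (ii) by (U4). Assume (ii), let $\sF$ be a vector bundle, and let $\fm$ be the maximal ideal of a point of $X$. By (U3), the submodule $\fm\sF$ is coherent, and $\sF/\fm\sF$ is the skyscraper sheaf whose value is the fiber of $\sF$ at that point. The vanishing of $H^1(X,\fm\sF)$ gives (iii). Finally, if (iv) fails, Theorem \ref{nosections} yields a bundle of rank two all of whose global sections vanish on an irreducible component, so (iii) fails.
\end{proof}

\subsection{Proper direct images}

The space $Y=\P^1\times\D$ is the generic fiber of the formal projective line over $\Spf R[[S]]$. The two standard charts of the latter have the rings of functions $\Theta_1=R\langle T\rangle[[S]]$ and $\Theta_2=R\langle T^{-1}\rangle[[S]]$, and their overlap has the ring $\Theta$. Let $\sG$ be the vector bundle on $Y$ with transition matrix $\gamma$.

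\begin{thm}\label{finitenessthm}
We have $H^0(Y,\sG)=0$, and $H^1(Y,\sG)$ is not a finite $\O(\D)$-module. The direct images $R^qp_*\sG$ under the projection $p\colon Y\rightarrow\D$ are not all coherent.
\end{thm}
\begin{proof}
By (U4), the cohomology of $\sG$ is computed by the \v{C}ech complex
\[
\delta\colon\,(\Theta_1^2\oplus\Theta_2^2)\otimes_RK\longrightarrow\Theta^2\otimes_RK\;,\qquad(\sigma_1,\sigma_2)\mapsto\sigma_1-\gamma\sigma_2\;.
\]
The $\pi$-adic order is a valuation on $\Frac\Theta$. Its restriction to $\Frac\Theta_i$ has residue field $\Frac O_i$, where the system $H$ in (\ref{defO}) is empty. By Corollary \ref{transcor} and Lemma \ref{expandlem}, $\delta$ is injective.

Let $x\in R$. Multiplication by $S-\pi x$ is injective on both terms of the complex. By the snake lemma, its kernel on $H^1(Y,\sG)$ is the kernel of the reduction of $\delta$ modulo $S-\pi x$. Evaluating Lemma \ref{cartanlem} at $s=x$, we see that the latter kernel contains the pairs $(\gamma_+v,\gamma_-^{-1}v)$ for $v\in K^2$. Thus each of the infinitely many maximal ideals $(S-\pi x)$ of the noetherian ring $\O(\D)$ is an associated prime of $H^1(Y,\sG)$, and this module is not finite.

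If all $R^qp_*\sG$ were coherent, then by Theorem \ref{mainthm}, applied to the curve $\D$, they would be associated and acyclic. The Leray spectral sequence would then show that $H^1(Y,\sG)$ is finite.
\end{proof}

\subsection{Spaces without formal models}

Let $X$ be a smooth semi-affinoid space, and let $\sF$ be a vector bundle of rank $r$ given by transition matrices $g_{ij}$ on an elementary covering $(X_i)$ of $X$. We construct the bundle $P(\sF)$ of lines in $\O_X\oplus\sF$.

For large $m$, the matrix $1\oplus g_{ij}$ defines a morphism from the semi-affinoid space $X_{ij}=X_i\cap X_j$ to the affinoid space $G$ of invertible matrices $g$ of size $r+1$ such that $\pi^mg$ and $\pi^mg^{-1}$ are integral. The action $G\times\P^r\rightarrow\P^r$ is a morphism of quasi-compact separated rigid spaces and, hence, of uniformly rigid spaces. We obtain uniformly rigid automorphisms of the spaces $X_{ij}\times\P^r$. They satisfy the cocycle condition, since they do so on the underlying rigid spaces. Let $P(\sF)$ be the result of glueing the $X_i\times\P^r$ along them.

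This space is smooth and quasi-compact. It is separated: over $X_i\times X_j$, its diagonal is the graph of an automorphism of $\P^r$ over the closed subspace $X_{ij}$. The line $\O_X$ defines a section of $P(\sF)\rightarrow X$, which is a closed immersion with conormal sheaf $\sF^\vee$.

\begin{thm}\label{raynaudthm}
If $\sF$ is not associated, then $P(\sF)$ is not isomorphic to the uniformly rigid generic fiber of a formal $R$-scheme of locally ff type. In particular, there is a $\P^2$-bundle over $\D^2$ without a formal model.
\end{thm}
\begin{proof}
Suppose that $P(\sF)=\fY^\urig$. Let $\fZ\subseteq\fY$ be the schematic closure of the above section, cf.\ (U5), and let $\sI$ be its ideal. Then $\fZ$ is flat, $\fZ^\urig\cong X$, and the coherent $\O_\fZ$-module $\sI/\sI^2$ has generic fiber $\sF^\vee$. By Proposition \ref{modelprop}, $\sF^\vee$ is associated to a finite module $M$. Since the dual of a finite module over a noetherian ring commutes with flat base change, $\sF$ is associated to $M^\vee$, contrary to our assumption. For the last statement, we take the bundle which Theorem \ref{nosections} provides for $X=\D^2$.
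\end{proof}

Applied to the line bundle of Example \ref{triangle}, the theorem gives an example of dimension three.

\begin{thebibliography}{Ka2}

\bibitem[Ab]{Ab} S.~Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. \textbf{78} (1956), 321--348.

\bibitem[BL]{BL} S.~Bosch and W.~L\"utkebohmert, \emph{Formal and rigid geometry I. Rigid spaces}, Math. Ann. \textbf{295} (1993), 291--317.

\bibitem[Ka1]{Ka1} C.~Kappen, \emph{Uniformly rigid spaces}, Algebra Number Theory \textbf{6} (2012), 341--388; arXiv:1009.1056.

\bibitem[Ka2]{Ka2} C.~Kappen, \emph{N\'eron models of formally finite type}, arXiv preprint, June 2011. Statement numbers refer to this version.

\bibitem[KL]{KL} K.~S.~Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory, II: $(\varphi,\Gamma)$-modules}, arXiv:1301.0795.

\bibitem[Ki1]{Ki1} R.~Kiehl, \emph{Theorem A und Theorem B in der nichtarchimedischen Funktionentheorie}, Invent. Math. \textbf{2} (1967), 256--273.

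\bibitem[Ki2]{Ki2} R.~Kiehl, \emph{Der Endlichkeitssatz f\"ur eigentliche Abbildungen in der nichtarchimedischen Funktionentheorie}, Invent. Math. \textbf{2} (1967), 191--214.

\bibitem[LR]{LR} L.~Lipshitz and Z.~Robinson, \emph{Rings of separated power series and quasi-affinoid geometry}, Ast\'erisque \textbf{264} (2000).

\bibitem[Lu]{Lu} W.~L\"utkebohmert, \emph{Formal-algebraic and rigid-analytic geometry}, Math. Ann. \textbf{286} (1990), 341--371.

\end{thebibliography}

\end{document}
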